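\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainlemma}{Main Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Ss}{\mathcal S}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title{From Schanuel's Conjecture to a Manin--Mumford Theorem
for Transcendental Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assuming Schanuel's Conjecture, we prove the analogues of the split
dynamical Manin--Mumford conjecture and of the theorems of Baker--DeMarco
and Northcott for the periodic points of compositions of exponential sums.
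We also show that the periodic points of $e^z$ are algebraically
independent. For all but countably many scalar multiples of a given map,
the three analogues hold unconditionally.
\end{abstract}

\section{Introduction}

By an \emph{exponential sum} we mean an entire function
\begin{equation}\label{sum}
h(z)=c_0+c_1e^{p_1(z)}+\dots+c_Ne^{p_N(z)},
\end{equation}
where $N\geq1$, the constants $c_1,\dots,c_N$ are nonzero, and the
\emph{exponents} $p_j\in\C[z]$ are distinct nonzero polynomials with
$p_j(0)=0$. Let $\Ss$ be the set of finite compositions of exponential sums.
It contains the families $\lambda e^z$ and $ae^z+be^{-z}$, and maps such as
$e^{z^2}$ and $\sin(e^z)$. We write $f^a$ for the $a$th iterate of $f$, and
$\Per(f)$ for the set of its periodic points. This set is infinite for every
transcendental entire $f$ (see \cite{Berg}).

Given $f_1,\dots,f_r$, call an irreducible algebraic variety
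$V\subseteq\C^r$ \emph{periodic} if
$f_1^{a_1}\times\dots\times f_r^{a_r}$ maps $V$ into itself for some
$a_1,\dots,a_r\geq1$. For instance, the parabola $y=x^2$ is periodic for
$e^{z^2}$ and $e^{2z}$. We consider the following statements about maps in
$\Ss$.

\medskip
\noindent\textbf{Manin--Mumford statement:} The points of
$\Per(f_1)\times\dots\times\Per(f_r)$ on $V$ are Zariski dense in $V$ if and
only if $V$ is periodic.

\medskip
\noindent\textbf{Baker--DeMarco statement:} The set $\Per(f)\cap\Per(g)$ is
infinite if and only if $f^a=g^b$ for some $a,b\geq1$.

\medskip
\noindent\textbf{Northcott statement:} A subfield of $\C$ of finite
transcendence degree contains only finitely many points of $\Per(f)$.

\medskip
The models are well known results on rational maps: the split case of
Zhang's dynamical Manin--Mumford conjecture, due to Ghioca, Nguyen and Ye
\cite{GNY}, the theorem of Baker and DeMarco on common preperiodic points
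\cite{BD}, and Northcott's finiteness theorem over number fields. Their
proofs use heights and, for the first two, equidistribution of Galois
orbits. No such method is available for entire maps. Indeed Buff,
Gorbovickis and Huguin \cite{BGH} have constructed transcendental entire
maps whose preperiodic points and multipliers all lie in one number field.

We prove all three statements from the following hypothesis.

\medskip
\noindent\textbf{Schanuel's Conjecture (SC):} If $z_1,\dots,z_n\in\C$ are
linearly independent over $\Q$, then
$\td\Q(z_1,\dots,z_n,e^{z_1},\dots,e^{z_n})\geq n$.

\medskip
A proof of SC was announced by OpenAI in December 2026 (see the report in
\cite[Remark 1]{Lawton}). We have not examined it, and we label every result
which depends on SC.

Our main result, Theorem \ref{main}, says more than the three statements.
After finitely many points are discarded, any algebraic dependence among
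periodic points is due to two of them lying on a periodic curve. The same
method shows that \emph{all} the periodic points of $e^z$ are algebraically
independent over $\Q$, and that two exponential sums with linear exponents
which share infinitely many multipliers have affinely conjugate iterates.

The closest earlier work deals, under SC, with one equation or system at a
time. Marker \cite{Marker}, G\"unayd\i n and Martin-Pizarro \cite{GM}, and
finally Mantova and Zannier \cite{Mantova} treated $p(z,e^z)=0$, which covers
the fixed points of $\lambda e^z$. D'Aquino, Fornasiero and Terzo \cite{DFT}
found generic solutions for certain equations with iterated exponentials.
D'Aquino, Macintyre and Terzo \cite{DMT} proved Shapiro's Conjecture on
common zeros, and its extension by D'Aquino and Eterovi\'c \cite{DE} applies
to common fixed points when the exponents are linear. In our statements the
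period, and so the number of nested exponentials, is unbounded. We know of no
earlier proof of them, even for the family $\lambda e^z$.

Section 2 divides the periodic points into two cases, by means of the
predimension used by Zilber \cite{Zilber} and Kirby \cite{Kirby}. Section 3
treats the first case by linear algebra in a group ring. Section 4 contains
the Diophantine lemmas for the second. There we use the method of \cite{DMT}
and \cite{Mantova}, in which SC leads to a multiplicative group of finite
rank and the theory of unit equations is then applied. The main theorem is
proved in Section 5. In Section 6 we remove SC for the maps $\lambda f$, with
$f\in\Ss$ and $\lambda$ outside a countable set.

The restrictions in our statements are needed. Polynomial coefficients cannot
be allowed in (\ref{sum}): the map $z+\sin z$ fixes every point of $\pi\Z$,
and the surjective map $2e^z-z$ has the same fixed points as $e^z$ but no
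iterate in common with it. Nor can preperiodic points be allowed. The maps
$e^z-1$ and $e^{2z}-1$ send every period of $e^z$ to their common fixed point
$0$, and the derivatives at $0$ show that they have no common iterate.

\section{Strong subspaces}

For $\Q$-subspaces $A\subseteq B$ of $\C$ with $\dim B/A$ finite, put
$$\delta(B/A)=\td\bigl(\Q(B,e^B)/\Q(A,e^A)\bigr)-\dim B/A .$$
This function is additive in towers. We call $A$ \emph{strong} if
$\delta(B/A)\geq0$ for all such $B$. Thus SC says that $0$ is strong. Let
$k_A$ be the algebraic closure of $\Q(A,e^A)$ in $\C$.

\begin{lemma}\label{hull}
If $K$ is strong, every finite subset of $\C$ lies in a strong space
$A\supseteq K$ with $\dim A/K$ finite.
\end{lemma}

\begin{proof}
Among the finite dimensional extensions of $K$ containing the set, take one
which minimizes $\delta(A/K)$. It is strong by additivity.
\end{proof}

Until the end of Section 3, $A$ is a strong space and $k=k_A$.

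\begin{lemma}\label{free}
Let $B\supseteq A$ be finite dimensional over $A$, put $R=k[e^B]$, and
suppose that $B\subseteq R$. If $B=A\oplus B'$, then the numbers $e^b$, for
$b\in B'$, form a basis of $R$ over $k$.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_l$ be any basis of $B'$. Since $B\subseteq R$, the field
$k(B,e^B)$ is algebraic over $k(e^{b_1},\dots,e^{b_l})$. So
$\delta(B/A)\geq0$ says that the $e^{b_j}$ are algebraically independent over
$k$. Any finite subset of $B'$ lies in the $\Z$-span of some basis, and the
lemma follows.
\end{proof}

So $R$ is a group algebra, graded by $B/A$, with $k$ as its part of degree
$0$. It is a directed union of rings of Laurent polynomials. The
\emph{support} of an element is the set of degrees of its nonzero components.
For a subspace $U$ of $B/A$, let $R_U$ be the ring of elements supported in
$U$. We will use three elementary facts.
\begin{itemize}
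\item[(F1)] If the sum $U_1+\dots+U_r$ is direct and
$y_\nu\in R_{U_\nu}\setminus k$, then $y_1,\dots,y_r$ are algebraically
independent over $k$.
\item[(F2)] $R_U$ is algebraically closed in $R$.
\item[(F3)] The units of $R$ are its nonzero homogeneous elements.
\end{itemize}

For each $f\in\Ss$ fix a decomposition $f=h_{m-1}\circ\dots\circ h_0$ into
exponential sums, and read the index of $h_i$ modulo $m$. We say that $f$ is
\emph{defined over $k$} if all the constants $c_j$ and all the coefficients
of the exponents lie in $k$.

\begin{defn}
The \emph{refined orbit} of $x\in\Per(f)$ is the periodic sequence
$(x_i)_{i\in\Z}$ with $x_0=x$ and $x_{i+1}=h_i(x_i)$.
\end{defn}

Suppose we are given finitely many periodic points of maps defined over $k$.
Let $B$ be spanned by $A$ and all the numbers $p(x_i)$, where $x$ is one of
these points and $p$ is an exponent of the corresponding $h_i$. Each term of
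a refined orbit has a predecessor, so it lies in $R=k[e^B]$. Therefore
$B\subseteq R$, and Lemma \ref{free} applies. Supports will always refer to
this ring. Let $U_i(x)$ be the image in $B/A$ of the $\Q$-span of the
$p(x_i)$, for $p$ an exponent of $h_i$. Then $x_{i+1}\in R_{U_i(x)}$.

\begin{lemma}\label{step}
Write $h_i$ as in (\ref{sum}).
\begin{itemize}
\item[(a)] If $x_i\notin k$, then the classes of $p_1(x_i),\dots,p_N(x_i)$
are distinct and are exactly the nonzero elements of the support of
$x_{i+1}$. The component of degree $0$ of $x_{i+1}$ is $c_0$, and
$x_{i+1}\notin k$.
\item[(b)] If $x_{i+1}\in k$, then there is $J_i\subseteq\{1,\dots,N\}$ such
that $p_j(x_i)\in A$ for $j\in J_i$,
$$x_{i+1}=c_0+\sum_{j\in J_i}c_je^{p_j(x_i)},$$
and no nonempty subsum of the sum over $J_i$ vanishes.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The $p_j$ and their differences are nonconstant polynomials over $k$, so
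their values at $x_i$ are not in $k$, and hence not in $A$.

(b) The number $x_{i+1}$ equals its component of degree $0$. Delete vanishing
subsums from that component until none is left.
\end{proof}

By (a) and periodicity there are just two possibilities for a periodic point.

\smallskip
\noindent\textbf{Case 1.} No term of its refined orbit lies in $k$.

\smallskip
\noindent\textbf{Case 2.} Every term of its refined orbit lies in $k$.

\section{Periodic points: Case 1}

In this section all maps are defined over $k$, and dependence of numbers
means algebraic dependence over $k$. Different points may be periodic for
different maps.

\begin{prop}\label{pairs}
\begin{itemize}
\item[(a)] Let $x,y\notin k$ be periodic points. The conditions
``$x_i$ and $y_i$ are independent'' and ``$U_i(x)\cap U_i(y)=0$'', for
$i\in\Z$, are all equivalent.
\item[(b)] If the periodic points $x^{(1)},\dots,x^{(r)}\notin k$ are
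pairwise independent, then they are independent, and the sum
$\sum_\nu U_i(x^{(\nu)})$ is direct for each $i$.
\end{itemize}
\end{prop}

\begin{proof}
(a) A nonzero element of $U_i(x)\cap U_i(y)$ gives a relation
$q(x_i)-\tilde q(y_i)\in A$, with $q,\tilde q\in k[z]$ nonconstant. So the
first condition at $i$ implies the second at $i$. By (F1) the second at $i$
implies the first at $i+1$. Periodicity closes the circle of implications.

(b) Fix $i$, and suppose that
$$\sum_\nu q_\nu(x^{(\nu)}_i)\in A,$$
where $q_\nu$ is a rational combination of the exponents which are applied to
$x_i^{(\nu)}$. The $\nu$th summand is supported in $U_{i-1}(x^{(\nu)})$. If
$q_\nu\neq0$ then $q_\nu$ is nonconstant, so this summand is not in $k$ and
has a component of nonzero degree. By (a), no other summand has a component
of that degree. This is impossible, since the sum lies in $k$. Hence all the
$q_\nu$ vanish, and the sum of the $U_i(x^{(\nu)})$ is direct. Now take
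$i=-1$ and apply (F1).
\end{proof}

The \emph{locus} of a point of $\C^r$ is the smallest variety defined over
$k$ which contains it. It is irreducible, since $k$ is algebraically closed.
In the next result coordinates in $k$ are allowed.

\begin{prop}\label{locus}
The locus of any point of $\Per(f_1)\times\dots\times\Per(f_r)$ is periodic.
\end{prop}

\begin{proof}
Let $\mathbf x_i\in\C^r$ consist of the $i$th terms of the $r$ refined
orbits, and let $W_i$ be its locus. Let $H_i$ be the product of the $i$th
factors of $f_1,\dots,f_r$, so that $H_i(\mathbf x_i)=\mathbf x_{i+1}$. We
claim that $H_i(W_i)\subseteq W_{i+1}$.

Let $Q$ be a polynomial over $k$ vanishing on $W_{i+1}$. Expanding gives
$$Q(H_i(\mathbf z))=\sum_l a_le^{q_l(\mathbf z)},\qquad
a_l\in k,\quad q_l\in k[\mathbf z],\quad q_l(\mathbf x_i)\in B .$$
Partition the indices $l$ according to the class of $q_l(\mathbf x_i)$ modulo
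$A$. By Lemma \ref{free}, the sum over each part $I$ vanishes at
$\mathbf x_i$. For $l,l_0\in I$ the polynomial $q_l-q_{l_0}$ takes a value in
$k$ at $\mathbf x_i$, so it is constant on $W_i$. Hence for
$\mathbf z\in W_i$,
$$\sum_{l\in I}a_le^{q_l(\mathbf z)}
=e^{q_{l_0}(\mathbf z)-q_{l_0}(\mathbf x_i)}
\sum_{l\in I}a_le^{q_l(\mathbf x_i)}=0 .$$
This proves the claim. Choose $M\geq1$ divisible by the number of factors of
each $f_\nu$, with $\mathbf x_M=\mathbf x_0$. Then
$H_{M-1}\circ\dots\circ H_0$ is a product of iterates of the $f_\nu$, and it
maps $W_0$ into itself.
\end{proof}

\section{Multiplicative groups associated to exponential sums}

We recall the theorems needed for Case 2. A sum is \emph{nondegenerate} if no
nonempty subsum, including the whole sum, vanishes. We write $\hgt$ for the
absolute logarithmic affine height.

\begin{thm}[Laurent \cite{Laurent}]\label{laurent}
Let $\Gamma\subseteq\C^*$ be a group of finite rank. An irreducible
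subvariety of $(\C^*)^s$ in which the points of $\Gamma^s$ are Zariski dense
is a translate of a subtorus.
\end{thm}

\begin{thm}[{Evertse, Schlickewei and Schmidt \cite[Theorems 1.1, 2.1]{ESS}}]
\label{ess}\leavevmode
\begin{itemize}
\item[(a)] Let $\Gamma\subseteq\C^*$ have finite rank and let
$a_1,\dots,a_s\in\C^*$. The number of nondegenerate solutions in $\Gamma^s$
of $\sum a_j\gamma_j=1$ is bounded in terms of $s$ and the rank alone.
\item[(b)] For $s\geq2$ there is $\varepsilon>0$ with the following property.
Let $\Gamma\subseteq\Qb^*$ have finite rank. Then the solutions of
$\sum y_j=1$ of the form $y_j=w_jz_j$, with $\mathbf w\in\Gamma^s$,
$\mathbf z\in(\Qb^*)^s$ and
$\hgt(\mathbf z)\leq\varepsilon(1+\hgt(\mathbf w))$, lie in finitely many
proper linear subspaces of $\Qb^s$.
\end{itemize}
\end{thm}

The next lemma is of the same kind as the reductions in \cite{Gun} and
\cite{Mantova}.

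\begin{lemma}\label{rational}
Let $\Gamma\subseteq\C^*$ have finite rank, let $E\subseteq\C$ be a finite
dimensional $\Q$-space, and let $s\geq1$. The terms of all nondegenerate sums
$\gamma_1+\dots+\gamma_s\in E$ with $\gamma_j\in\Gamma$ lie in finitely many
cosets of a finitely generated subgroup of $\Qb^*$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ consists of all roots of elements of a finitely
generated group $\Gamma_0$. Put $k_0=\Q(\Gamma_0,E)$, a finitely generated
field. The absolute Galois group of $k_0$ preserves $\Gamma$ and permutes the
nondegenerate representations of each element of $E$. By Theorem
\ref{ess}(a), every term $\gamma$ therefore has bounded degree $d$ over
$k_0$. Its norm to $k_0$ is $\zeta\gamma^d$ for a root of unity
$\zeta\in k_0(\gamma)$, and $\zeta$ has bounded order because $k_0$ is
finitely generated. So $\gamma^D\in\Gamma\cap k_0^*$ for a fixed $D\geq1$.
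Since $k_0^*$ is the product of a finite group and a free abelian group,
$\Gamma\cap k_0^*$ is finitely generated. Hence all the terms lie in a
finitely generated group $\Gamma_1$.

Put $k_1=\Q(\Gamma_1,E)$, and consider the embeddings $\tau:k_1\to\C$ whose
image is algebraically independent from $k_1$ over $\Q$. For these,
$\tau(k_1)\cap k_1\subseteq\Qb$. Regard $E$ as a space of regular functions
on an affine $\Q$-variety with function field $k_1$. Our embeddings form a
Zariski dense set of its complex points, and a $\Q$-basis of $E$ remains
linearly independent over $\C$ as a set of functions. So the restrictions
$\tau|_E$ span $\mathrm{Hom}_\Q(E,\C)$ over $\C$. Write the inclusion
$E\to\C$ as a finite sum $\sum\lambda_\tau\tau|_E$ with $\lambda_\tau\neq0$.
Each of our sums then satisfies
$$\sum_j\gamma_j-\sum_{\tau}\sum_l\lambda_\tau\tau(\gamma_l)=0 .$$
Split this into minimal vanishing subsums. By nondegeneracy, the one
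containing $\gamma_j$ also contains some $\lambda_\tau\tau(\gamma_l)$. By
Theorem \ref{ess}(a) the ratio $\gamma_j/\tau(\gamma_l)$ lies in a fixed
finite set. If two sums give the same $j,l,\tau$ and the same ratio, then
$$\gamma_j/\gamma_j'=\tau(\gamma_l/\gamma_l')\in k_1\cap\tau(k_1)
\subseteq\Qb .$$
So the terms lie in finitely many cosets of $\Gamma_1\cap\Qb^*$.
\end{proof}

For the rest of the section, $A$ is a finite dimensional $\Q$-space
containing $\ell_0=2\pi\sqrt{-1}$, and $\Gamma=e^A$. Fix a basis of
$A/\Q\ell_0$. For $a\in A$ let $\|a\|$ be the largest absolute value of a
coordinate of its image.

\begin{defn}
Fix $h$ as in (\ref{sum}), a nonempty set $J\subseteq\{1,\dots,N\}$ and a
nonconstant polynomial $q$. A sequence $(\xi_n)$ is \emph{admissible} if
$p_j(\xi_n)\in A$ for $j\in J$, the sum over $J$ in
$$\eta_n=c_0+\sum_{j\in J}c_je^{p_j(\xi_n)}$$
is nondegenerate, the $\eta_n$ are distinct, and $q(\eta_n)\in A$. Its
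\emph{size} is $S_n=\max_{j\in J}\|p_j(\xi_n)\|$.
\end{defn}

Call a sequence in an irreducible variety \emph{generic} if each proper
closed subset contains only finitely many of its terms.

\begin{lemma}\label{torus}
After passing to a subsequence, an admissible sequence satisfies
\begin{equation}\label{param}
e^{p_j(\xi_n)}=g_j\,t_n^{\mu_j}\qquad(j\in J).
\end{equation}
Here the $g_j$ are constants, the vectors $\mu_j$ generate $\Z^d$ for some
$d\geq1$, and $(t_n)$ is a generic sequence in $(\C^*)^d$ whose coordinates
lie in a finitely generated torsion free group
$\Lambda\subseteq\Gamma\cap\Qb^*$. Moreover the $p_j(\xi_n)$ lie in a
finitely generated subgroup of $A$, and $S_n\to\infty$.
\end{lemma}

\begin{proof}
The points $(e^{p_j(\xi_n)})_{j\in J}$ are distinct. Take a minimal Zariski
closed set containing infinitely many of them, and keep only the points in
it. The set is irreducible, of dimension $d\geq1$, and the sequence is
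generic in it. By Theorem \ref{laurent} it is a translate of a subtorus.
Parametrizing it with the first point as origin gives (\ref{param}), with
$t_n\in\Gamma^d$ generic.

Let $Y(t)=c_0+\sum_{j\in J}c_jg_jt^{\mu_j}$, so that $\eta_n=Y(t_n)$. By
nondegeneracy every nonzero $\mu_j$ occurs in $Y$ with nonzero coefficient.
Write
\begin{equation}\label{expand}
q(Y(t))=\sum_\mu b_\mu t^\mu .
\end{equation}
The $\mu$ with $b_\mu\neq0$ span $\Q^d$. Otherwise $q(Y)$ would be invariant
under a one dimensional subtorus. Then $Y$, which takes finitely many values
on each orbit, would be invariant too, although the $\mu_j$ generate $\Z^d$.

The nonconstant terms of (\ref{expand}), evaluated at $t_n$, have their sum
in $A+\Q b_0$. By genericity this sum is nondegenerate for large $n$. Apply
Lemma \ref{rational} to the group generated by $\Gamma$ and the nonzero
$b_\mu$. On a subsequence, all $(t_n/t_1)^\mu$ with $b_\mu\neq0$ lie in a
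finitely generated subgroup of $\Qb^*$. As these $\mu$ span $\Q^d$, the
coordinates of $t_n/t_1$ lie in a finitely generated subgroup of
$\Gamma\cap\Qb^*$. Write it as the product of a finite group and a torsion
free group $\Lambda$. Pass to a subsequence on which the torsion components
are constant, and move the origin to its first point. Then $t_n\in\Lambda^d$.

Choose logarithms $\ell_1,\dots,\ell_u\in A$ of a basis of $\Lambda$. The
numbers $\ell_0,\dots,\ell_u$ are linearly independent over $\Q$, and
$p_j(\xi_n)-p_j(\xi_1)$ lies in their $\Z$-span. Its last $u$ coordinates
are those of $t_n^{\mu_j}$ in the basis of $\Lambda$. The $t_n$ are distinct,
so $S_n\to\infty$.
\end{proof}

We now use SC to show that no monomial in $t_n$ can have very small height
compared with the size.

\begin{lemma}\label{thread}
(SC) In the situation of Lemma \ref{torus}, let $\mu\in\Z^d$ be nonzero. Then
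$S_n\ll\hgt(t_n^\mu)^D$ on some subsequence, for some constant $D$.
\end{lemma}

\begin{proof}
Write $\mu=\sum n_j\mu_j$ with $n_j\in\Z$, and put $p=\sum n_jp_j$. We may
assume that the maximum defining $S_n$ is always attained by the same
exponent $\tilde p$. With $\ell=(\ell_1,\dots,\ell_u)$ as above,
$$p(\xi_n)=b+a_{n,0}\ell_0+a_n\cdot\ell,\qquad
\tilde p(\xi_n)=\tilde b+\tilde a_{n,0}\ell_0+\tilde a_n\cdot\ell,$$
where $b,\tilde b$ are constant, $a_{n,0},\tilde a_{n,0}\in\Z$ and
$a_n,\tilde a_n\in\Z^u$. We have $S_n\ll|\tilde a_n|$ for large $n$. The
vector $a_n$ gives the coordinates of $t_n^\mu$ in $\Lambda$. So
$|a_n|\to\infty$ by genericity, and $|a_n|\ll\hgt(t_n^\mu)$ because the
height extends to a norm on $\Lambda\otimes\mathbb R$. It remains to bound
$|\tilde a_n|$ by a power of $|a_n|$.

There is a nonzero $\Phi\in\C[X,Y]$ with $\Phi(p-b,\tilde p-\tilde b)=0$, so
\begin{equation}\label{curve}
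\Phi(a_{n,0}\ell_0+a_n\cdot\ell,\
\tilde a_{n,0}\ell_0+\tilde a_n\cdot\ell)=0\quad\text{for all }n.
\end{equation}
Expand the coefficients of $\Phi$ in a basis of $\C$ over $\Q(\ell_0,\ell)$,
take a nonzero component, and clear denominators. This gives a nonzero
$\Phi$ with coefficients in $\Z[\ell_0,\ell]$ which still satisfies
(\ref{curve}). By SC the numbers $\ell_0,\dots,\ell_u$ are algebraically
independent, so we may treat them as indeterminates. Dividing by a power of
$\ell_0$, we may assume that $\Phi$ is not divisible by $\ell_0$.

Pass to a subsequence on which $a_n/|a_n|$ tends to a vector $v$. Choose $u$
linearly independent vectors $\theta\in\Z^u$ such that $v\cdot\theta\neq0$
and the substitution $\ell_0=0$, $\ell=\theta$ turns $\Phi$ into a nonzero
polynomial $\Phi_\theta\in\Z[X,Y]$. This is possible because both conditions
are nonempty and Zariski open. For each such $\theta$ we have
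$|a_n\cdot\theta|\to\infty$. So for large $n$ the polynomial
$\Phi_\theta(a_n\cdot\theta,Y)$ is nonzero, with integer coefficients of size
$O(|a_n|^D)$ for a fixed $D$. By (\ref{curve}) the integer
$\tilde a_n\cdot\theta$ is one of its roots, and is therefore $O(|a_n|^D)$.
Hence $|\tilde a_n|\ll|a_n|^D$.
\end{proof}

\section{The full Manin--Mumford statement}

Let $K$ be a strong space. We call $f$ \emph{sparse over $K$} if every
subfield of $\C$ of finite transcendence degree over $k_K$ contains only
finitely many points of $\Per(f)$. For $K=0$ this is the Northcott statement.
We now prove it, and thereby dispose of Case 2.

\begin{mainlemma}
(SC) Every $f\in\Ss$ is sparse over $0$.
\end{mainlemma}

\begin{proof}
Let $L$ have finite transcendence degree. By Lemma \ref{hull} there is a
finite dimensional strong $A$ containing $\ell_0$ such that $k=k_A$ contains
$L$ and $f$ is defined over $k$. Suppose that infinitely many cycles of $f$
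fall under Case 2.

For each of them choose sets $J_i$ as in Lemma \ref{step}(b), depending only
on $x_i$ and on $i$ modulo $m$. These two data also determine the cycle. If
$J_i$ is empty then $x_{i+1}$ is the constant $c_0$ of $h_i$. So after
discarding finitely many cycles, all the $J_i$ are nonempty.

In the $n$th cycle choose $i$ for which $\max_{j\in J_i}\|p_j(x_i)\|$ is
largest, and put $\xi_n=x_i$ and $\eta_n=x_{i+1}$. We may assume that the
residue of $i$ and the sets $J_i,J_{i+1},J_{i+2}$ do not depend on $n$. Then
$(\xi_n)$ is admissible for $h_i$ and $J_i$, with $q$ any exponent indexed by
$J_{i+1}$. Likewise $(\eta_n)$ is admissible for $h_{i+1}$ and $J_{i+1}$. By
the choice of $i$, their sizes $S_n$ and $S_n'$ satisfy $S_n'\leq S_n$.

Apply Lemma \ref{torus} to both sequences, and keep the notation $t_n$,
$\Lambda$ for $(\xi_n)$. On a subsequence $S_n'$ is the absolute value of a
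fixed coordinate of $q(\eta_n)$, for a fixed exponent $q$ indexed by
$J_{i+1}$. This coordinate has bounded denominator. Scaling it and extending
it to a $\Q$-linear map $\varphi:\C\to\Q$, we obtain integers
$$M_n=\varphi(q(\eta_n)),\qquad |M_n|\to\infty,\qquad |M_n|\ll S_n .$$

Let $F$ be a number field containing $\Lambda$, and write
$q(\eta_n)=\sum b_\mu t_n^\mu$ as in (\ref{expand}). Each map
$w\mapsto\varphi(b_\mu w)$ from $F$ to $\Q$ is $\Q$-linear, so it is a
$\Qb$-linear combination of the embeddings of $F$. Therefore
\begin{equation}\label{trace}
M_n=w_{n,1}+\dots+w_{n,s},\qquad
w_{n,j}=\beta_j\,\tau_j\bigl(t_n^{\nu_j}\bigr),
\end{equation}
with fixed $\beta_j\in\Qb^*$, embeddings $\tau_j$ and vectors
$\nu_j\in\Z^d$. Among all representations of this form, on all subsequences,
take one with $s$ least. Then no fixed nontrivial linear relation over $\Qb$
holds among the $w_{n,j}$ for infinitely many $n$, since it would allow us to
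eliminate a term.

It follows that $\hgt(\mathbf w_n)\ll\log|M_n|$ for large $n$. This is clear
if $s=1$. If $s\geq2$, divide (\ref{trace}) by $M_n$ and apply Theorem
\ref{ess}(b) with $\mathbf z=(1/M_n,\dots,1/M_n)$, which has height
$\log|M_n|$.

Since $|M_n|\to\infty$, some $\nu_j$ is nonzero, and for this $j$ we get
$\hgt(t_n^{\nu_j})\ll\log S_n$. Lemma \ref{thread} now gives
$S_n\ll(\log S_n)^D$ on a subsequence. This contradicts $S_n\to\infty$.
\end{proof}

A \emph{periodic curve} will mean a periodic curve in $\C^2$ which is not a
horizontal or vertical line.

\begin{thm}\label{main}
Let $f_1,\dots,f_r\in\Ss$. Assume SC, or more generally that these maps are
sparse over some strong space $K$. Then the Northcott statement holds for
each $f_\nu$, and so do the following.
\begin{itemize}
\item[(1)] For each subfield $L\subseteq\C$ of finite transcendence degree
there is a finite set $E$ with this property. If any number of points outside
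$E$, each periodic for one of the $f_\nu$, are algebraically dependent over
$L$, then some pair of them lies on a periodic curve for the two
corresponding maps.
\item[(2)] The Manin--Mumford statement holds for $f_1,\dots,f_r$.
\item[(3)] The Baker--DeMarco statement holds for $f_1$ and any $g\in\Ss$.
\end{itemize}
\end{thm}

\begin{proof}
Under SC we take $K=0$ and use the Main Lemma. The Northcott statement is
contained in sparseness. By Lemma \ref{hull}, choose a strong $A$, finite
dimensional over $K$, such that $k=k_A$ contains $L$ and the maps and the
variety in question are defined over $k$. The set
$E=k\cap\bigcup_\nu\Per(f_\nu)$ is finite.

(1) The points are dependent over $k$. By Proposition \ref{pairs}(b) two of
them are, and by Proposition \ref{locus} the locus of this pair is a periodic
curve.

(3) If there are infinitely many common periodic points, one of them, $x$, is
not in $k$. The locus of $(x,x)$ is the diagonal, so Proposition \ref{locus}
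gives $f_1^a=g^b$. Conversely, this equation implies $\Per(f_1)=\Per(g)$.

(2) We first show that the points of $\Per(f_1)\times\dots\times\Per(f_r)$
have only finitely many loci.

Let $f,g$ be two of the maps, and suppose that there is a point
$x\in\Per(f)\setminus k$. Let $Z$ be a periodic curve for $(f,g)$ defined
over $k$. The set $\{y:(x,y)\in Z\}$ is finite and nonempty, and an iterate
of $g$ maps it into itself. So it contains a point $y_Z\in\Per(g)$. This
point is algebraic over $k(x)$, and $Z$ is the locus of $(x,y_Z)$. Since $g$
is sparse, there are only finitely many such $Z$.

Now let $\mathbf x$ be a tuple of periodic points, with locus $W$. Record the
coordinates of $\mathbf x$ which lie in $k$, and the locus of each dependent
pair of the other coordinates. By the last paragraph and the finiteness of
$E$, there are finitely many possible records. Dependence is an equivalence
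relation on the coordinates outside $k$; let $c$ be the number of classes.
The recorded conditions define an algebraic set containing $W$. It has
dimension at most $c$, since its projection to one coordinate from each class
has finite fibres. By Proposition \ref{pairs}(b), $\dim W=c$. So $W$ is a
component of this set, and there are finitely many loci.

If the tuples of periodic points on $V$ are Zariski dense, then $V$ is the
union of their finitely many loci. It is therefore one of them, and is
periodic by Proposition \ref{locus}.

Conversely, let $V$ be periodic of dimension $c$. Choose a projection of $V$
to $c$ of the coordinates whose fibres are finite and nonempty over a dense
open set. The tuples of periodic points in that open set are Zariski dense.
The fibre over each of them is mapped into itself by a product of iterates of
the $f_\nu$, so it contains a tuple of periodic points. These tuples are
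Zariski dense in $V$.
\end{proof}

We can be more precise for exponential sums with linear exponents, taken with
$m=1$. Let $x,y\notin k$ be dependent periodic points of such maps. By
Proposition \ref{pairs}(a), $U_i(x)\cap U_i(y)\neq0$ for every $i$. Hence
\begin{equation}\label{affine}
y_i=\alpha_ix_i+\alpha_i',\qquad\alpha_i\in k^*,\quad\alpha_i'\in k .
\end{equation}
In particular the curves in Theorem \ref{main}(1) can be taken to be lines.
Also the supports of $x_1$ and $y_1$ have the same nonzero elements, so
$U_0(x)=U_0(y)$.

\begin{cor}
(SC) The periodic points of $e^z$ are algebraically independent over $\Q$. So
are the nonzero periodic points of $\sin z$, if one is taken from each pair
$\pm x$.
\end{cor}

\begin{proof}
Take $A=0$ and $k=\Qb$. By Lemma \ref{step}(b), a cycle in $k$ must contain
$0$. This point is fixed by $\sin z$ and is not periodic for $e^z$. For a
dependent pair $x,y$ outside $k$, comparing the supports of $x_1$ and $y_1$
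gives $y=x$ for $e^z$, and $y=\pm x$ for $\sin z$. Now apply Proposition
\ref{pairs}(b).
\end{proof}

The \emph{multiplier} of a cycle $C$ of $f$ is $\rho(C)=\prod_{x\in C}f'(x)$.

\begin{cor}
(SC) Let $f,g$ be exponential sums with linear exponents. Only finitely many
cycles of $f$ have their multiplier in a given field of finite transcendence
degree. If infinitely many numbers are multipliers of both $f$ and $g$, then
an iterate of $f$ is affinely conjugate to an iterate of $g$.
\end{cor}

\begin{proof}
Take a finite dimensional strong $A$ with $f,g$ defined over $k=k_A$. Only
finitely many cycles lie in $k$, and we ignore them. The space $U_0(x)$
depends only on the dependence class of $x$. By Proposition \ref{pairs}(b),
the spaces of different classes have direct sum.

The support of $f'(x)$ is the set of nonzero elements in the support of
$f(x)$. So $\rho(C)$ is nonzero and is supported in $\sum_{x\in C}U_0(x)$.
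Suppose that $\rho(C)\in k$. By (F3) each $f'(x)$ is then homogeneous, and
its degree is a nonzero element of $U_0(x)$ depending only on the class of
$x$. These degrees cannot add up to $0$. Hence $\rho(C)\notin k$, and the
same holds for $g$.

Call two cycles \emph{linked} if a point of one and a point of the other are
dependent. By Proposition \ref{pairs}(a) this is an equivalence relation, and
by the Main Lemma its classes are finite. By (F1), pairwise unlinked cycles
have multipliers which are algebraically independent over $k$. This gives the
first assertion. For the second, cycles of $f$ and $g$ with the same
multiplier are linked. By (\ref{affine}) and Proposition \ref{locus} there is
then a periodic curve which is a line, and it is the graph of the required
conjugacy.
\end{proof}

\section{An unconditional case}

We use the following consequence of Ax's theorem \cite{Ax}, due to Kirby
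\cite[Theorem 1.2 and Section 3]{Kirby}.

\medskip
\noindent\textbf{Fact.} The exponential algebraic closure $K$ of a finite
subset of $\C$ is a countable algebraically closed field, closed under
exponentiation, and $\delta(B/K)\geq1$ for every finite dimensional extension
$B\neq K$.

\medskip
Let $K_0$ be the closure of the empty set. It is strong, and it lies in every
such $K$. We need one more lemma about Case 1.

\begin{lemma}\label{classes}
Let $A$ be strong, let $f$ be defined over $k=k_A$, and let
$x\in\Per(f)\setminus k$. Only finitely many $y\in\Per(f)\setminus k$ are
algebraic over $k(x)$.
\end{lemma}

\begin{proof}
Let $B_x$ and $R_x=k[e^{B_x}]$ be the space and the ring attached in Section
2 to $x$ alone. Since $B_x\subseteq R_x$ is finite dimensional over $A$, the
supports of its elements lie in a fixed finite set $\Sigma$.

Let $y$ be as in the statement. By Proposition \ref{pairs}(a) each $y_i$ is
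algebraic over $k(x_i)$, so $y_i\in R_x$ by (F2). Lemma \ref{step}(a) then
shows that $p(y_i)\in B_x$ for every exponent $p$ of $h_i$. Order the group
$B_x/A$, and let $\beta$ be a nonzero element of the support of $y_1$ which
is largest or smallest in that support. If $q$ is an exponent of $h_1$, then
$(\deg q)\beta$ lies in the support of $q(y_1)$, and so in $\Sigma$. Thus
there are finitely many possibilities for $\beta$, which is the class of
$p(y)$ for some exponent $p$ of $h_0$. It is therefore enough to consider
those $y$ with
$$p(y)=b+a_y,\qquad a_y\in A,$$
for fixed $p$ and fixed $b\in R_x\setminus k$.

If $\deg p=1$, this equation determines the components of $y$ of nonzero
degree, and Lemma \ref{step}(a) determines the remaining one.

Let $\deg p\geq2$, and let $c\in k$ be a root of $p'$. Regard $b$ and $y$ as
Laurent polynomials on a torus over $k$. The set of critical values of $b$ is
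finite. It does not change when the lattice of characters is enlarged, since
the corresponding map of tori is smooth and surjective. If $y-c$ is not a
unit, it has a zero, and there $b$ has the critical value $p(c)-a_y$. This
leaves finitely many $a_y$, and so finitely many $y$. If $y-c$ is a unit, it
is homogeneous of nonzero degree. Then $(y-c)^{\deg p}$, multiplied by the
leading coefficient of $p$, is a homogeneous component of $b$. Again there
are finitely many $y$.
\end{proof}

\begin{thm}
Let $f\in\Ss$, and let $K$ be the exponential algebraic closure of its
coefficients. For every $\lambda$ outside the countable field $K$, the map
$\lambda f$ is sparse over $K_0$. Hence the conclusions of Theorem \ref{main}
hold unconditionally for any maps $f_1,\dots,f_r$ of this form.
\end{thm}

\begin{proof}
Put $A=K+\Q\lambda$ and $k=k_A$. Clearly $\delta(A/K)\leq1$. By the Fact,
equality holds, $A$ is strong, and $\lambda,e^\lambda$ are algebraically
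independent over $K$. Decompose $\lambda f$ by multiplying the last factor of
$f$ by $\lambda$.

Let $x\in k$ be periodic for $\lambda f$. As in the Main Lemma, after
discarding finitely many cycles we may assume that all the sets $J_i$ are
nonempty. Then every $x_i$ is algebraic over $K(\lambda)$, because a
nonconstant polynomial over $K$ sends it into $A$. Lemma \ref{step}(b) also
gives $x\in\lambda K[e^{\Q\lambda}]$. Hence $x=\kappa\lambda$ with
$\kappa\in K$. Suppose that $\kappa\neq0$. For $j\in J_0$, the condition
$p_j(\kappa\lambda)\in A$ forces $p_j(\kappa\lambda)=q_j\lambda$, with
distinct nonzero rationals $q_j$. Then $x_1$ is transcendental over
$K(\lambda)$, a contradiction. So $x=0$, and $k$ contains only finitely many
periodic points.

Finally let $L$ have finite transcendence degree over $K_0$. By Proposition
\ref{pairs}(b), the periodic points in $L\setminus k$ fall into at most
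$\td(kL/k)$ dependence classes. Each class is finite by Lemma \ref{classes}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax: \emph{On Schanuel's conjectures}, Annals of Mathematics
93 (1971), 252--268.

\bibitem{BD} M. Baker and L. DeMarco: \emph{Preperiodic points and unlikely
intersections}, Duke Mathematical Journal 159 (2011), 1--29.

\bibitem{Berg} W. Bergweiler: \emph{Iteration of meromorphic functions},
Bulletin of the American Mathematical Society 29 (1993), 151--188.

\bibitem{BGH} X. Buff, I. Gorbovickis and V. Huguin: \emph{Entire maps with
rational preperiodic points and multipliers}, arXiv:2304.13674.

\bibitem{DE} P. D'Aquino and S. Eterovi\'c: \emph{Revisiting the conjectures
of Shapiro and Schanuel}, arXiv:2611.11404.

\bibitem{DFT} P. D'Aquino, A. Fornasiero and G. Terzo: \emph{Generic
solutions of equations with iterated exponentials}, arXiv:1602.02016.

\bibitem{DMT} P. D'Aquino, A. Macintyre and G. Terzo: \emph{From Schanuel's
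Conjecture to Shapiro's Conjecture}, Commentarii Mathematici Helvetici 89
(2014), 597--616.

\bibitem{ESS} J.-H. Evertse, H. P. Schlickewei and W. M. Schmidt:
\emph{Linear equations in variables which lie in a multiplicative group},
Annals of Mathematics 155 (2002), 807--836.

\bibitem{GNY} D. Ghioca, K. D. Nguyen and H. Ye: \emph{The dynamical
Manin--Mumford conjecture and the dynamical Bogomolov conjecture for
endomorphisms of $(\mathbb P^1)^n$}, Compositio Mathematica 154 (2018),
1441--1472.

\bibitem{Gun} A. G\"unayd\i n: \emph{Rational solutions of
polynomial-exponential equations}, arXiv:1110.6405.

\bibitem{GM} A. G\"unayd\i n and A. Martin-Pizarro: \emph{Generic points on
exponential curves}, arXiv:1003.4948.

\bibitem{Kirby} J. Kirby: \emph{Exponential algebraicity in exponential
fields}, Bulletin of the London Mathematical Society 42 (2010), 879--890.

\bibitem{Laurent} M. Laurent: \emph{\'Equations diophantiennes
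exponentielles}, Inventiones Mathematicae 78 (1984), 299--327.

\bibitem{Lawton} W. M. Lawton: \emph{Joint distribution of leftmost digits in
positional notation and Schanuel's conjecture}, arXiv:2603.03110.

\bibitem{Mantova} V. Mantova: \emph{Polynomial-exponential equations and
Zilber's conjecture}, with an appendix by V. Mantova and U. Zannier, Bulletin
of the London Mathematical Society 48 (2016), 309--320.

\bibitem{Marker} D. Marker: \emph{A remark on Zilber's pseudoexponentiation},
Journal of Symbolic Logic 71 (2006), 791--798.

\bibitem{Zilber} B. Zilber: \emph{Pseudo-exponentiation on algebraically
closed fields of characteristic zero}, Annals of Pure and Applied Logic 132
(2005), 67--95.

\end{thebibliography}
\end{document}
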